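\documentclass[preprint,showpacs,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\prf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\title{Inversion of the shell order in a trapped mixture of hard-sphere bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine from the many-body Hamiltonian, with proofs, which of two species
of trapped hard-sphere bosons forms the outer shell of a large cloud. For equal
diameters and trap frequencies it is the lighter species, at every density and
composition. In an identical potential it is the species with the larger ratio
of diameter to mass at low density, and the species with the larger diameter at
high density. When these two rules conflict, compression inverts the order. The
concentration of heavy particles needed for a heavy shell then falls from one to
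zero, and below it a dense cloud has three layers. For the hard-sphere model of
Rb--Na, the inversion occurs both in an identical potential and at equal
frequencies.
\end{abstract}
\pacs{03.75.Mn, 05.30.Jp, 67.85.-d}
\maketitle

Since double condensates were first produced~\cite{my97,mo02}, a basic question
about them has been which component lies at the surface of the cloud.
Mean-field calculations predict a core and a shell~\cite{ho96,pu98}. For a
segregated mixture in a common potential, the Thomas--Fermi functional places
the species with the larger coupling $g=4\pi\hbar^2a/m$ outside; see
Ref.~\cite{gm15} for a proof in two dimensions. Ma and Pang~\cite{mp03}
simulated trapped hard spheres by path-integral Monte Carlo. They found a light
shell at equal trap frequencies. In an identical potential they found Rb outside
Na, against the mean-field rule, and proposed that the larger scattering length
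decides the order whatever the masses. Further simulations have mapped the
profiles of such mixtures~\cite{sa08,ci18,dz20} and show departures from
mean-field theory that grow with the density and the mass asymmetry~\cite{ci18}.
The rigorous derivation of that theory in Ref.~\cite{mno} concerns dilute
miscible mixtures. We know of no earlier proof of the shell order beyond the
dilute limit.

In this Letter, we prove ordering rules for the Hamiltonian of Ref.~\cite{mp03}
at large particle number. The light shell at equal diameters and frequencies
exists at all densities (Theorem~2). The mean-field rule and the rule of Ma and
Pang are both correct, the first at low density (Theorem~1) and the second at
high density (Theorem~3). Theorem~4 describes the inversion that connects them.
The method is to replace particles of one species by particles of the other in
an exact state, which requires no knowledge of the equation of state at
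intermediate densities.

The mixture contains $N_i$ bosons of mass $m_i$ and diameter $a_i$, $i=1,2$. We
set $\hbar=1$, $N=N_1+N_2$, and $a=\max(a_1,a_2)$. The Hamiltonian is
\begin{equation}
\mathcal H=\epsilon K+\sum_{j=1}^N\kappa_j\,|\mathbf r_j/L|^2,\qquad
K=-\sum_{j=1}^N\frac{\nabla_j^2}{2m_j},
\end{equation}
where particle $j$ carries the parameters of its species. Wave functions belong
to $H^1$ and vanish when $|\mathbf r_j-\mathbf r_k|<a_{jk}=(a_j+a_k)/2$. An
identical potential means $\kappa_1=\kappa_2$, and equal frequencies mean
$\kappa_1/m_1=\kappa_2/m_2$. We let $L\to\infty$ with $N_i/L^3\to n_i>0$, put
$n=n_1+n_2$, and consider two regimes.

(A) $\epsilon=1$. This is the usual thermodynamic limit in a trap. As $n$ runs
from $0$ to $\infty$, the center of the cloud goes from dilute to close packed.

(B) $\epsilon\to0$. This includes $N\to\infty$ in a fixed trap, as one sees by
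dividing the physical Hamiltonian by $L^2=N^{2/3}$.

Positive constants depending only on $m_i,a_i,\kappa_i$ are written $c,C$. For a
probability density $F$, let $J_j(F)=\int|\nabla_j\sqrt F|^2$. This functional
is convex, and $J_j(|\Psi|^2)\le\int|\nabla_j\Psi|^2$. Symmetrizing $|\Psi|^2$
therefore shows that Bose symmetry may be ignored in minimizing the energy.
Integrating $|\Psi|^2$ over one coordinate shows that deleting a particle does
not raise the energy.

Our results hold for all \emph{low-energy states}, meaning those with
$\langle\mathcal H\rangle\le E+o(L^3)$, where $E=O(L^3)$ is the ground-state
energy. Gibbs states with $T=o(\epsilon^{3/8})$ are of this kind. To see this,
put $T'=\epsilon^{3/8}$ and $\omega_i=(2\epsilon\kappa_i/m_i)^{1/2}/L$.
Comparison with ideal Bose gases at zero chemical potential gives
$\ln\mathrm{Tr}\,e^{-\mathcal H/T'}\le\zeta(4)\sum_i(T'/\omega_i)^3\le CL^3/T'$.
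The entropy thus obeys $S\le(\langle\mathcal H\rangle+CL^3)/T'$, and the claim
follows from $\langle\mathcal H\rangle\le E+TS$. The ideal-gas condensation
temperature $T_c^0$ is of order $\epsilon^{1/2}$. So $T/T_c^0\to0$ is allowed in
(A), and any fixed $T/T_c^0$ is allowed in (B).

We first reduce the trapped problem to the uniform one. Let $E_\ell(\nu)$ be the
lowest kinetic energy of $\nu=(\nu_1,\nu_2)$ spheres with centers in a Dirichlet
cube of side $\ell$. It is finite for finitely many $\nu$. Maximizing over
these, define
\begin{equation}
P_\ell(\mu)=\max_\nu\,[\mu\cdot\nu-\epsilon E_\ell(\nu)],\qquad
p(\mu)=\sup_\ell\frac{P_\ell(\mu)}{(\ell+a)^3},
\end{equation}
with $\epsilon=1$ in (A) and $\epsilon=0$ in (B). The supremum is also the limit
$\ell\to\infty$, because a large cube can be filled with small ones separated by
corridors of width $a$. The pressure $p$ is convex, nondecreasing, and
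Lipschitz, with $p(0)=0$. By deletion of particles, it does not depend on
$\mu_i$ when $\mu_i\le0$. The pure pressures $p_1(s)=p(s,0)$ and $p_2(s)=p(0,s)$
are positive for $s>0$. Hence every subgradient $\rho\in\partial p(\mu)$
satisfies
\begin{equation}\label{basic}
\rho_i\ge0,\qquad \rho_i=0\ \text{ if }\mu_i<0,\qquad
\mu\cdot\rho\ge p(\mu)\ge p_i(\mu_i).
\end{equation}
Also, if all packings in cubes obey $\alpha\cdot\nu\le A(\ell+a)^3$, then
$p(\mu+\alpha)\le p(\mu)+A$, and so $\alpha\cdot\rho\le A$.

Put $\mu(y)=\mu-\kappa|y|^2$ and $G(\mu)=\int p(\mu(y))\,d^3y$. Let $\rho^L(y)$
be the pair of one-body densities at $\mathbf r=Ly$. The next lemma is a local
density approximation. It is proved by the usual division into cubes; for
related results see Refs.~\cite{mp72,jlm}.

\stm{Lemma 1} \textit{The function $\mu_1n_1+\mu_2n_2-G(\mu)$ attains its
maximum, which equals $\lim E/L^3$. For low-energy states the measures $\rho^L$
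are tight. Each weak limit is a bounded function $\rho$ with $\int\rho_i=n_i$,
and $\rho(y)\in\partial p(\mu(y))$ almost everywhere for every maximizer $\mu$.}

\prf For the lower bound, take a partition of unity $\sum_z\chi_z^2=1$ by
translates over $\ell\mathbb Z^3$, with supports in cubes of side
$\ell'=\ell+\sqrt\ell$ and $\sum_z|\nabla\chi_z|^2\le C/\ell$. Localizing $\Psi$
into the functions $\Psi\prod_j\chi_{z_j}(\mathbf r_j)$ costs at most $CN/\ell$
in kinetic energy. In each of these functions, the particles assigned to a cube
have kinetic energy at least $E_{\ell'}(\nu)$. Let $f=(f_1,f_2)$ be continuous
with compact support. Bound $\mu(y)+f(y)$ by its supremum on each cube, and use
$P_{\ell'}\le(\ell'+a)^3p$. Letting $L\to\infty$ and then $\ell\to\infty$ gives
\begin{equation}\label{lower}
\frac{\langle\mathcal H\rangle-\sum_i\mu_iN_i}{L^3}-\int f\cdot\rho^L
\ge-\int p(\mu(y)+f(y))\,d^3y-o(1).
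\end{equation}

For the upper bound, fix $\ell$ and define $G_\ell$ like $G$, with
$P_\ell/(\ell+a)^3$ in place of $p$. Both functions are nonnegative and grow at
least like $(\max_i\mu_i)^{5/2}$. Thus for $n_i'>n_i$ the function
$\sum_i\mu_in_i'-G_\ell(\mu)$ has a maximizer $\bar\mu$, and likewise for $G$.
Up to a null set, space splits into finitely many radial regions $S$, on each of
which the set $M_S$ of maximizers $\nu$ in $P_\ell(\bar\mu(y))$ is constant. On
the unbounded region, $M_S=\{0\}$. Maximality of $\bar\mu$ in the direction
$\alpha$ gives
\[
\sum_i\alpha_in_i'\le(\ell+a)^{-3}\sum_{S\text{ bounded}}|S|
\max_{\nu\in M_S}\alpha\cdot\nu .
\]
As $\alpha$ is arbitrary,
$(n_1',n_2')=(\ell+a)^{-3}\sum_S|S|\sum_{\nu\in M_S}w_{S\nu}\,\nu$ for some
probability weights $w_{S\nu}$. Tile space with cells of side $\ell+a$. In a
fraction $w_{S\nu}$ of the cells in $LS$, place the ground state of $\nu$
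particles in a cube of side $\ell$. The product state has $n_i'L^3+o(L^3)$
particles of species $i$ and energy
$L^3[\sum_i\bar\mu_in_i'-G_\ell(\bar\mu)+o(1)]$. Delete the surplus particles,
let $n_i'\downarrow n_i$, and then let $\ell\to\infty$. The maxima converge,
since the convex functions $G_\ell$ tend to $G$ locally uniformly and the
limiting problem has bounded superlevel sets. Together with Eq.~(\ref{lower})
for $f=0$, this determines $\lim E/L^3$.

The bound on the trap energy gives tightness. At a maximizer $\mu$,
Eq.~(\ref{lower}) now gives $\int f\cdot\rho\le\int[p(\mu(y)+f)-p(\mu(y))]$ for
every weak limit. Since $p$ is Lipschitz, $\rho$ is a bounded function and we
may take $f$ constant on a ball and zero elsewhere. Lebesgue differentiation
yields $\alpha\cdot\rho(y)\le p(\mu(y)+\alpha)-p(\mu(y))$ for almost every $y$
and all rational $\alpha$, hence for all $\alpha$. \eop

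Both $\mu_i$ are positive, since otherwise a species would be absent by
Eq.~(\ref{basic}). Define $R_i$ by $\mu_i=\kappa_iR_i^2$, so that
$\mu_i(y)=\kappa_i(R_i^2-|y|^2)$. We say that \emph{species 2 forms the outer
shell} if $R_2>R_1$ for every maximizer. By Eq.~(\ref{basic}), we then have
$\rho_1=0<\rho_2$ throughout $R_1<|y|<R_2$, and both densities vanish farther
out. The shell holds a number of order $N$ of particles of species 2 and only
$o(N)$ of species 1. Reading a sequence of layers along a straight line in the
plane of chemical potentials is the method used for sedimenting colloids by de
las Heras and Schmidt~\cite{hs13}.

We begin with low densities, where mean-field theory should be recovered. The
couplings are $g_i=4\pi a_i/m_i$ and
\begin{equation}\label{immisc}
g_{12}=\pi(a_1+a_2)(m_1^{-1}+m_2^{-1})\ge\sqrt{g_1g_2},
\end{equation}
so additive hard spheres never satisfy the strict miscibility condition.

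\stm{Lemma 2} \textit{In (A), $p(\mu)=\max_i\mu_i^2/(2g_i)+o(|\mu|^2)$ as
$\mu\to0$ with $\mu_i\ge0$.}

\prf A single species at density $\rho\to0$ has ground-state energy density
$\frac12g_i\rho^2[1+o(1)]$~\cite{dy57,ly98}. This gives the lower bound on $p$.

For the upper bound we adapt the nearest-neighbor argument of those references.
Let $\tilde E_\ell(\nu)$ be the energy in a Neumann cube. We claim that, for
fixed $\nu$ and $\ell\to\infty$,
\begin{equation}\label{neu}
\ell^3\tilde E_\ell(\nu)\ge\tfrac12\sum_ig_i\nu_i(\nu_i-1)
+g_{12}\nu_1\nu_2-o(1).
\end{equation}
We may assume that the left side is bounded. By the Poincar\'e inequality, the
$L^2$ distance of the minimizer $\Psi\ge0$ from the normalized constant then
tends to zero. Fix all positions except $\mathbf r_j$, and divide the cube into
the convex Voronoi cells of the other particles. On a ray from $\mathbf r_k$,
the hard core and the Cauchy--Schwarz inequality give
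$\int_0^r|\partial_s\Psi|^2s^2ds\ge a_{jk}|\Psi(r)|^2$. Integrating against
$3r^2/(t\ell)^3$ over the part of the ray inside the cell with $r<t\ell$, we get
\[
\tilde E_\ell(\nu)\ge\sum_{j\ne k}\frac{3a_{jk}}{2m_j(t\ell)^3}\,
\mathrm{Prob}(k\text{ is nearest to }j,\ |\mathbf r_j-\mathbf r_k|<t\ell).
\]
As $\ell\to\infty$, each probability tends to its value for independent uniform
points, which is $\frac{4\pi}3t^3[1-O(t)]$. Letting $t\to0$ proves
Eq.~(\ref{neu}).

Put $s=\max_i\mu_i/\sqrt{g_i}$ and $w=\sum_i\sqrt{g_i}\,\nu_i$. Fix $M>0$,
choose $\ell^3=M/s$, and set $M'=M+\frac12\max_i\sqrt{g_i}$. For fixed $\nu$ and
$s\to0$, Eqs.~(\ref{immisc}) and (\ref{neu}) give
\[
\ell^3[\mu\cdot\nu-\tilde E_\ell(\nu)]\le M'w-\tfrac12w^2+o(1)
\le\tfrac12M'^2+o(1).
\]
Choose an integer $D$ such that $\nu_1+\nu_2\ge D$ implies $w\ge2M'+1$. For
small $s$, the left side is negative whenever $D\le\nu_1+\nu_2\le2D$. It is then
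negative for all larger $\nu$ too: split the particles into groups of such sizes
and drop the hard cores between groups. Dividing a large cube into Neumann cubes
therefore gives $p(\mu)\le\frac12s^2[(M'/M)^2+o(1)]$. Let $M\to\infty$. \eop

\stm{Theorem 1} \textit{In (A), suppose that $g_2/\kappa_2^2>g_1/\kappa_1^2$. At
any fixed composition, species 2 forms the outer shell for all sufficiently
small $n$.}

\prf Let $\mu_1=\kappa_1s>0$, $\mu_2\le\kappa_2s$, and $\rho\in\partial p(\mu)$.
Equation~(\ref{basic}) gives, in either regime and for any parameters,
\begin{equation}\label{weight}
\kappa_1\rho_1+\kappa_2\rho_2\ge p_1(\kappa_1s)/s .
\end{equation}
Choose $\delta>0$ with $(\kappa_2+\delta)^2/g_2\le\kappa_1^2/g_1$. By Lemma~2,
$\delta s\rho_2\le p(\kappa_1s,(\kappa_2+\delta)s)-p_1(\kappa_1s)=o(s^2)$. With
Eq.~(\ref{weight}) this shows that
\begin{equation}\label{dil}
\rho_2=o(s),\qquad\rho_1\ge cs\qquad(s\to0).
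\end{equation}
If $R_2\le R_1$, these estimates apply throughout the cloud with
$s=R_1^2-|y|^2$. The right side of Eq.~(\ref{weight}) is positive and
nondecreasing in $s$, so $n\to0$ forces $R_1\to0$. Equation~(\ref{dil}) then
gives $n_2/n_1\to0$, a contradiction. \eop

We turn to the case of equal frequencies at arbitrary density. Suppose that
$a_2\ge a_1$. A sphere of species 2 can be replaced by one of species 1, and the
spare room $\eta=(a_2-a_1)/2$ can be used to lower the kinetic energy. We
measure this gain with the argument of Stam and Blachman for the Fisher
information of a convolution~\cite{st59}.

\stm{Lemma 3} \textit{In (A), let $a_2>a_1$ and $0\le\theta\le1$. Put
$\tau=\pi^2/(2m_1\eta^2)$, $\gamma=1-\theta^2m_2/m_1$, and
$d=\mu_2-\mu_1+(1-\theta)^2\tau$. If $\gamma>0$, then
\begin{equation}\label{sub}
p(\mu)\le p_1(\mu_1)+C\max(d,0)^2/\gamma .
\end{equation}
If $\gamma=0$ and $d\le0$, then $p(\mu)=p_1(\mu_1)$. For $a_2=a_1$ the same
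holds with $\theta=1$ and $d=\mu_2-\mu_1$.}

\prf Let the configuration $X$ have the ground-state density $F$ in a cube, and
write $E_\ell(\nu)=K_1+K_2$ for the contributions of the two species. Let
$\sqrt\phi$ be the normalized Dirichlet ground state of a ball of radius $\eta$,
so that $\int|\nabla\sqrt\phi|^2=\pi^2/\eta^2$. Displace each particle $j$ of
species 2 by an independent vector $Z_j$ with density $\phi$, and call the new
density $F'$. All distances remain at least $a_1$. Hence $\sqrt{F'}$ is a trial
function for $\nu_1+\nu_2$ particles of species 1 in a cube of side
$\ell+2\eta$.

Convexity gives $J_j(F')\le J_j(F)$ for the undisplaced particles. For a
displaced particle, the derivative of the convolution may act on either factor,
so
\[
\nabla_j\ln F'=\mathbb E\big[\theta\nabla_j\ln F(X)+(1-\theta)\nabla\ln\phi(Z_j)
\,\big|\,X+Z\big].
\]
Square this and apply Jensen's inequality. The cross term vanishes by
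independence and $\int\nabla\phi=0$. Thus
$J_j(F')\le\theta^2J_j(F)+(1-\theta)^2\pi^2/\eta^2$. Since
$K_2\ge E_\ell(0,\nu_2)$, we obtain for $\gamma\ge0$
\[
E_\ell(\nu)\ge E_{\ell+2\eta}(\nu_1+\nu_2,0)-(1-\theta)^2\tau\nu_2
+\gamma E_\ell(0,\nu_2).
\]
This gives the statement for $\gamma=0$. For $\gamma>0$ it gives
$p(\mu)\le p_1(\mu_1)+\gamma\,p_2(d/\gamma)$. By Lemma~2 and the Lipschitz
bound, $p_2(s)\le C\max(s,0)^2$. If $a_2=a_1$, omit the displacement. \eop

\stm{Theorem 2} \textit{In (A), suppose that $m_2\le m_1$, $a_2\ge a_1$,
$\kappa_2\le\kappa_1$, and $(m_2,a_2)\ne(m_1,a_1)$. Then species 2 forms the
outer shell for all $n_1,n_2>0$.}

\prf Take $\mu_2=\mu_1+\delta$ in Eq.~(\ref{sub}) with small $\delta>0$. Choose
$\theta=1$ if $m_2<m_1$, and $\theta=1-\sqrt\delta$ if $m_2=m_1$. In both cases
$p(\mu_1,\mu_1+\delta)\le p_1(\mu_1)+C\delta^{3/2}$. For any $\mu_2\le\mu_1$ and
$\rho\in\partial p(\mu)$ we thus have
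$\delta\rho_2\le p(\mu_1,\mu_1+\delta)-p_1(\mu_1)\le C\delta^{3/2}$, and so
$\rho_2=0$. If $R_2\le R_1$, then $\mu_2(y)\le\mu_1(y)$ wherever $\mu_2(y)\ge0$.
Species 2 would be absent, which contradicts $n_2>0$. \eop

For equal diameters and frequencies, this proves that the light shell seen in
Ref.~\cite{mp03} is present in large clouds for every mass ratio other than one,
every composition, and every density. For equal masses in an identical
potential, it proves that the larger spheres are always outside.

In these large clouds the two species are not distinguished by their occupation
of the oscillator ground state, a quantity examined in Ref.~\cite{mp03}. That
orbital has width $o(L)$, and a ball of radius $\delta L$ holds at most
$O(\delta^3N)$ spheres. Its occupation is therefore $o(N)$ for both species.
This does not exclude condensation into another orbital.

Theorem~2 does not cover spheres that are both larger and heavier, such as Rb in
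a mixture with Na. At high density their position is decided by packing. Let
$\rho_*=\sqrt2/a_1^3$ be the close-packing density of species 1.

\stm{Lemma 4} \textit{For $s>0$ we have $p_1(s)\ge\rho_*s-Cs^{2/3}$, with $C=0$
in (B). If $a_2\ge a_1$, all subgradients of $p$ satisfy
\begin{equation}\label{pack}
\rho_1+(1+b)\rho_2\le\rho_*,
\end{equation}
where $b\ge0$ depends only on $a_2/a_1$, and $b>0$ if $a_2>a_1$.}

\prf Confine each center to a ball of radius $ta_1$ about a site of an fcc
lattice with neighbor distance $(1+2t)a_1$. This gives
$p_1(s)\ge\rho_*s(1-6t)-C\epsilon/t^2$. Take $t=s^{-1/3}$ in (A) and $t\to0$ in
(B).

For Eq.~(\ref{pack}), it suffices to prove $\nu_1+(1+b)\nu_2\le\rho_*(\ell+a)^3$
for packings in a cube. Repeat such a packing with period $\ell+a$, and choose
units with $a_1=2$. Shrinking every sphere to unit radius proves the case $b=0$
by the Kepler bound~\cite{ha05}. If $a_2\ge2a_1$, each large sphere can instead
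be replaced by two small ones, which gives $b=1$.

For the remaining ratios we use the local form of Hales's theorem
(Ref.~\cite{ha05}, Sec.~1). For a saturated packing of unit balls, it assigns to
each center $v$, with Voronoi cell $\Omega(v)$, a weight $A(v)$ such that
\[
|\Omega(v)|+A(v)\ge\sqrt{32},\qquad \sum_{|v|\le r}A(v)\le Cr^2\quad(r\ge1).
\]
The quantity $|\Omega(v)|+A(v)$ is a continuous function on a compact space of
local configurations, the decomposition stars. It equals $\sqrt{32}$ only when
the central ball touches twelve others in the fcc or hcp pattern. Call $v$ loose
if all other centers are at distance at least $(a_1+a_2)/2>2$. By compactness,
there is a $\delta>0$ such that $|\Omega(v)|+A(v)\ge\sqrt{32}\,(1+\delta)$ for
every loose center.

After shrinking, all former centers of species 2 are loose. Saturate the packing
by adding balls. Each added ball destroys the looseness of at most $C_0$
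centers; put $b=\min(\delta,1/C_0)$. Suppose that the ball $B_r$ contains $Q_i$
original centers of species $i$ and $Q$ added ones. The Voronoi cells of these
centers lie in $B_{r+2}$, so
\[
|B_r|/\sqrt{32}+O(r^2)\ge Q_1+Q_2+Q+b(Q_2-C_0Q)\ge Q_1+(1+b)Q_2 .
\]
Divide by $|B_r|$ and let $r\to\infty$. In these units $\rho_*=1/\sqrt{32}$.
\eop

\stm{Theorem 3} \textit{Put $\varphi=\pi/\sqrt{18}$ and
$\sigma=\kappa_2a_1^3/(\kappa_1a_2^3)$. For arbitrary masses, assume one of the
following:}

(i) \textit{$a_2\ge a_1$ and $\kappa_2\le\kappa_1$, with at least one strict
inequality;}

(ii) \textit{$(\varphi-\sigma)\,n_2a_2^3>(1-\varphi)\,n_1a_1^3$.}

\noindent\textit{Then species 2 forms the outer shell in (B). It also does so in
(A) for all sufficiently large $n$ at fixed composition. In (B) the limiting
densities are unique and radial. On $|y|<R_2$, the density $\rho_1$ is
nonincreasing in the radius and $\rho_2$ is nondecreasing. In the shell,
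$\rho_2=\sqrt2/a_2^3$.}

\prf Suppose that $R_2\le R_1$, and let $V=4\pi R_1^3/3$. Integrate
Eq.~(\ref{weight}) over the cloud with $s=R_1^2-|y|^2$. Lemma~4 gives
\begin{equation}\label{arch}
n_1+(\kappa_2/\kappa_1)n_2\ge\rho_*V-CV^{7/9}.
\end{equation}
The last term is absent in (B). In (A) it is $o(V)$ as $n\to\infty$, because
bounded densities force $V\to\infty$. In case (i), Eq.~(\ref{pack}) gives
$\rho_*V\ge n_1+(1+b)n_2$, while $\kappa_2/\kappa_1<1+b$. This contradicts
Eq.~(\ref{arch}). In case (ii), the volume occupied by the spheres gives
$V\ge\frac\pi6(n_1a_1^3+n_2a_2^3)$. Equation~(\ref{arch}) becomes
$n_1a_1^3+\sigma n_2a_2^3\ge[\varphi-o(1)](n_1a_1^3+n_2a_2^3)$, which contradicts
(ii).

In (B), $p$ is homogeneous of degree one. For $|y|<R_2$ we therefore have
$\rho(y)\in\partial p(t,1)$, where $t=\mu_1(y)/\mu_2(y)$ decreases strictly with
$|y|$. So $\rho_1$ is the slope of a supporting line of the convex function
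$t\mapsto p(t,1)$, and $\rho_2=p(t,1)-t\rho_1$ is its intercept. The line is
unique except at countably many $t$. Its slope is nondecreasing in $t$, and its
intercept is nonincreasing for $t\ge0$. For $t<0$ the intercept is
$p(0,1)=\sqrt2/a_2^3$, by the Kepler bound. \eop

In an identical potential, the larger spheres are thus outside at high density
for every mass ratio, as Ma and Pang proposed. Theorem~1 gives the opposite
order at low density if $m_2/m_1>a_2/a_1>1$. To describe the passage between the
two, we need one more substitution.

\stm{Lemma 5} \textit{In (A), if $a_2\ge2a_1$, there is a constant $\Delta'$
such that $p(\mu)=p_1(\mu_1)$ whenever $\mu_2\le2\mu_1-\Delta'$.}

\prf We replace one large sphere, centered at $\mathbf r$, by two small ones at
$\mathbf z$ and $\mathbf z'$. With $\chi(t)=\min(\max(t,0),1)$, put
\[
W=\chi(|\mathbf z-\mathbf z'|-a_1)\prod_{\mathbf w=\mathbf z,\mathbf z'}
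\Big[\chi(a-|\mathbf w-\mathbf r|)\prod_k
\chi\Big(|\mathbf w-\mathbf r_k|-\frac{a_1+a_k}2\Big)\Big],
\]
where $k$ runs over the other spheres. Only those within distance $2a+1$ of
$\mathbf r$ affect $W$, and their number is bounded. So $W$ has a uniformly
bounded gradient in all variables.

The normalization $Z=\int W^2\,d\mathbf z\,d\mathbf z'$ is positive for every
packing. Indeed, two small spheres centered at
$\mathbf r\pm(a_2-a_1)\mathbf e/2$ fit inside the large one and meet its surface
only at $\mathbf r\pm a_2\mathbf e/2$. Choose the unit vector $\mathbf e$ so
that neither point is a contact with another sphere, and then move the two small
spheres slightly apart. At the resulting positions $W>0$. By continuity and
compactness, $Z\ge c$ on all packings.

Let $\Phi=W/\sqrt Z$ and let $\Psi\ge0$ be normalized. Since
$\int\Phi^2d\mathbf z\,d\mathbf z'=1$, the cross terms in the kinetic energy of
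$\Psi\Phi$ vanish. That energy therefore exceeds the energy of $\Psi$ by at most
a constant $\Delta'$. Now delete the particle at $\mathbf r$, and repeat for
each large sphere. We obtain
$E_{\ell+2a}(\nu_1+2\nu_2,0)\le E_\ell(\nu)+\Delta'\nu_2$, which implies the
lemma. \eop

\stm{Theorem 4} \textit{In (A), let $\kappa_1=\kappa_2=1$ and
$m_2/m_1>a_2/a_1>1$, and let $x=n_2/n$ be the concentration of heavy particles.
There are thresholds $0<x_-(n)\le x_+(n)\le1$ such that the heavy species forms
the outer shell for $x>x_+(n)$, and the light species does so for $x<x_-(n)$.
They have the following properties.}

(a) \textit{$x_-(n)\to1$ as $n\to0$.}

(b) \textit{For large $n$, $cn^{-2/3}\le x_-(n)\le x_+(n)\le Cn^{-2/9}$. If
$a_2\ge2a_1$, then $n^{2/3}x_\pm(n)$ have finite positive limits.}

(c) \textit{For $0<x<x_-(n)$, we have $R_1\ge cn^{1/3}$ and
\[
0<R_1^2-R_2^2\le\Delta=\frac{2\pi^2(1-\sqrt{m_1/m_2})^2}{m_1(a_2-a_1)^2}.
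\]
Inside the cloud, $\rho_2(y)\le C(R_1^2-|y|^2)^{-1/3}$. If $a_2\ge2a_1$, then
$\rho_2(y)=0$ for $|y|^2<R_1^2-\Delta'$.}

\prf The function $q(s)=p(s,s)$ is convex, vanishes for $s\le0$, and is positive
for $s>0$. Hence
\[
\frac{d}{du}G(u,u)=2\pi\int_0^uq'(s)\sqrt{u-s}\,ds
\]
is continuous and increases strictly from $0$ to $\infty$. Let $u=u(n)$ be the
point at which it equals $n$. All $(n_1^*,n_2^*)\in\partial G(u,u)$ satisfy
$n_1^*+n_2^*=n$. Their second components fill an interval $[nx_-,nx_+]$, where
\begin{equation}\label{xpm}
nx_\pm(n)=2\pi\int_0^u\partial_2^\pm p(s,s)\sqrt{u-s}\,ds .
\end{equation}
Each one-sided derivative $\partial_2^\pm p$ is the second component of a
subgradient of $p$.

A maximizer $\mu$ satisfies $(n_1,n_2)\in\partial G(\mu)$. Monotonicity of
$\partial G$ gives $(\mu_2-\mu_1)(n_2-n_2^*)\ge0$ for every such $n_2^*$. If
$\mu_1=\mu_2$, then both equal $u$ and $x\in[x_-,x_+]$. Thus $R_2>R_1$ for
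$x>x_+$, and $R_2<R_1$ for $x<x_-$.

Here $g_1>g_2$, so Eq.~(\ref{dil}) applies with the species exchanged. It gives
$\partial_2^-p(s,s)\ge cs$ for small $s$, and
$\partial_2^-p(s,s)=[1-o(1)]q'(s)$ almost everywhere as $s\to0$. Insertion in
Eq.~(\ref{xpm}) proves $x_->0$ and (a). It also shows that $nx_-\ge c\sqrt u$
for large $u$.

Next let $\mu_2\le\mu_1=s$ with $s>0$. Equation~(\ref{weight}) and Lemma~4 give
\begin{equation}\label{dense}
\rho_*-Cs^{-1/3}\le\rho_1+\rho_2\le\rho_*-b\rho_2,
\qquad\text{hence}\qquad\rho_2\le Cs^{-1/3}.
\end{equation}
Therefore $q'(s)\to\rho_*$ and $n\sim\frac{4\pi}3\rho_*u^{3/2}$. Also
$nx_+\le Cu^{7/6}$ by Eq.~(\ref{xpm}). This proves the bounds in (b). If
$a_2\ge2a_1$, Lemma~5 gives $\rho_2=0$ for $s>\Delta'$. Equation~(\ref{xpm})
then yields
\[
\lim_{n\to\infty}n^{2/3}x_\pm(n)=2\pi\Big(\frac{3}{4\pi\rho_*}\Big)^{1/3}
\int_0^{\Delta'}\partial_2^\pm p(s,s)\,ds\ \in(0,\infty).
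\]

For (c), we have $\mu_2(y)<\mu_1(y)=R_1^2-|y|^2$ everywhere. The bounds on
$\rho_2$ follow from Eq.~(\ref{dense}) and Lemma~5, and the bound on $R_1$
follows from $\rho_1+\rho_2\le\rho_*$. Finally, take $\theta^2=m_1/m_2$ in
Lemma~3, so that $\gamma=0$. If $\mu_1-\mu_2>\Delta$, that lemma gives
$\rho_2\equiv0$, contrary to $x>0$. \eop

Part (c) describes a cloud with three layers. When $a_2\ge2a_1$ and $n$ is
large, the core and the outermost skin both consist purely of the light species.
The heavy particles are confined to a layer between them. They are expelled from
the core by their volume and kept below the surface by their smaller zero-point
pressure. For $a_1<a_2<2a_1$ the skin is still pure, and the heavy density near
the center is $O(n^{-2/9})$.

The Rb--Na model of Ref.~\cite{mp03} has Na as species 1, $m_2/m_1=87/23$, and
$a_2/a_1=2$. In an identical potential, all of Theorem~4 applies. At any fixed
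composition, Na is outside at low density and Rb at high density, and the
threshold concentrations of Rb decrease as $n^{-2/3}$. At equal frequencies,
$g_i/\kappa_i^2\propto a_i/m_i^3$, so Theorem~1 again places Na outside at low
density. However, $\sigma=87/184$, and condition (ii) of Theorem~3 holds
whenever $N_2/N_1\ge1/8$. The Na shell that Ma and Pang expected on increasing
$N$ at equal frequencies is therefore replaced by a Rb shell in a sufficiently
dense cloud, including their case $N_1=N_2$. This conclusion uses only the
density of the fcc packing and the fact that spheres cannot fill more than all
of space.

Our theorems are asymptotic in $N$, and they do not locate the inversion for a
few hundred particles. We have not shown that $x_-=x_+$, or that the order
changes only once at fixed composition. For an identical potential with
$1<m_2/m_1<a_2/a_1$, the larger spheres are outside at both low and high
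density, but intermediate densities remain open. The results do show that the
shell order is not fixed by the ratios of masses, diameters, and trap constants.
A simulation with enlarged cores can therefore display the opposite order to a
dilute alkali mixture with the same ratios. Simulations that increase $N$ in a
fixed trap could measure the thresholds $x_\pm$ and look for the three-layer
cloud.

\end{document}
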